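\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{null}}
\title{\bf Morse inequalities at infinity for a resonant mean field equation with an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
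\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We consider the equation
$$-\Delta_g u=\varrho\Big(\frac{Ke^u}{\int_\Sigma Ke^u\,dV_g}-1\Big)$$
on a closed surface, with a smooth positive weight $K$. For $\varrho=8\pi m$, Ahmedou and Ben Ayed proved Morse inequalities at infinity under three nondegeneracy assumptions. We remove all three. For every $K$, either the equation has a blowing up sequence of solutions, or two systems of strong Morse inequalities hold, one for the barycenter space $B_{m-1}(\Sigma)$ and one for $B_m(\Sigma)$. We also determine which sets occur as the set of parameters $\varrho>0$ without a solution. On every surface they are exactly the finite subsets of $8\pi\N$.

\medskip
\noindent{\bf Key Words:} Mean field equation, critical points at infinity, critical groups, nonexistence.

\noindent{\bf AMS subject classification:} 35J61, 58E05, 35B44.

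\section{Introduction and statement of the results}

Throughout, $(\Sigma,g)$ is a closed, connected, oriented surface of area one, $K$ is a smooth positive function, and $\varrho>0$. Our subject is the mean field equation
$$(MF)_\varrho\qquad -\Delta_g u=\varrho\Big(\frac{Ke^u}{\int_\Sigma Ke^u\,dV_g}-1\Big),\qquad \int_\Sigma u\,dV_g=0 .$$
It occurs in the statistical mechanics of point vortices and in Chern--Simons theory, and it contains the Nirenberg problem. Its solutions are the critical points of
$$J_\varrho(u)=\tfrac12\|u\|^2-\varrho\ln\int_\Sigma Ke^u\,dV_g$$
on $X=\{u\in H^1(\Sigma):\int u\,dV_g=0\}$, where $\|u\|=\|\nabla u\|_{L^2}$.

For $\varrho\notin8\pi\N$ the solutions form a compact set (Li \cite{Li}), whose degree was computed by Chen and Lin \cite{CL2}. Djadli \cite{Dj} showed that this set is never empty, and Malchiodi \cite{Ma} and De Marchis \cite{dM} developed the Morse theory. The Palais--Smale condition in this range was obtained recently in \cite{MMM}.

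At the resonant values $\varrho=8\pi m$, critical points at infinity in the sense of Bahri enter the count. They were studied in \cite{ABL} on planar domains and in \cite{AN} for the $Q$-curvature. On closed surfaces, Ahmedou and Ben Ayed \cite{AB} proved Morse inequalities for $m\ge2$ under three assumptions: a reduced energy $\cF$ is a Morse function, a quantity $\cL$ does not vanish at its critical points, and all solutions are nondegenerate. The strong Morse inequalities of Ahmedou, Hu, Wang and Zhang \cite{AHWZ} for surfaces with boundary use the same three assumptions, and their degree formula uses the first two. Esposito and Figueroa \cite{EF} allow degenerate critical sets of $\cF$ when constructing blowing up solutions with $\varrho\to8\pi m$.

Here we prove Morse inequalities for every $K$, and we decide whether Djadli's theorem extends to the resonant values. We first fix the notation.

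Let $G$ be the Green's function of $-\Delta_g$ with mean zero, $K_g$ the Gauss curvature, and $R(a)=\lim_{x\to a}\big(G(a,x)+\frac1{2\pi}\ln d_g(a,x)\big)$. Let $\mathcal C_m$ be the manifold of \emph{unordered} configurations $A=\{a_1,\dots,a_m\}$ of distinct points. Set
\begin{gather*}
\cF(A)=\sum_i\Big(\ln K(a_i)+4\pi R(a_i)+4\pi\sum_{j\ne i}G(a_i,a_j)\Big),\qquad \cL(A)=\sum_i\omega_i(A)\,\ell(a_i),\\
\omega_i(A)=K(a_i)\exp\Big(8\pi R(a_i)+8\pi\sum_{j\neq i}G(a_i,a_j)\Big),\qquad \ell=\Delta_g\ln K+8\pi m-2K_g .
\end{gather*}
The critical set $Z=Z_m(K)$ of $\cF$ is compact, and on it $\cL$ agrees with the quantity used in \cite{AB}.

Homology has coefficients in $\mathbb Z_2$. Let $B_k(\Sigma)$ be the space of probability measures supported on at most $k$ points, and put
$$P_k(z)=\sum_{q\ge0}\dim\widetilde H_{q-1}(B_k(\Sigma))\,z^q .$$
In particular $B_0(\Sigma)=\emptyset$ and $P_0=1$. For polynomials, $P\succeq P'$ means that $P-P'=(1+z)Q$, where $Q$ has nonnegative integer coefficients.

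A \emph{critical piece} of a function $f$ is a compact, relatively open subset $Y$ of its critical set on which $f$ is constant. Its critical groups $C_q(f,Y)$ are the homology groups of a Gromoll--Meyer pair of $Y$ \cite{Ch,CG}. We write $\sP(f,Y)=\sum_q\dim C_q(f,Y)z^q$. For a nondegenerate critical point of index $q$ this is $z^q$.

The functional $J_{8\pi m}$ is real analytic and has Fredholm Hessians. By the Lyapunov--Schmidt reduction and the \L ojasiewicz inequality, it is locally constant on its critical set. If that set is compact, it is therefore a finite disjoint union of critical pieces $S$, and we put
$$M(z)=\sum_S\sP(J_{8\pi m},S).$$
Our main result is the following.

\begin{thm}\label{t:main}
Let $m\ge1$ and let $K$ be any smooth positive function. Let $Y_1,\dots,Y_r$, $r\ge0$, be any disjoint critical pieces of $\cF$ such that $\cL$ has a strict sign $s_j=\pm1$ on $Y_j$. Then one of the following holds.
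\begin{enumerate}
\item[(A)] A sequence of solutions of $(MF)_{8\pi m}$ blows up at some $A\in Z$ with $\cL(A)=0$.
\item[(B)] The set of solutions is compact, and there are smooth functions $\cF_n$ on $\mathcal C_m$ with the following properties. The differences $\cF_n-\cF$ are supported in a fixed compact set disjoint from $\bigcup Y_j$ and tend to $0$ in $C^\infty$. The critical points of $\cF_n$ outside $\bigcup Y_j$ are nondegenerate, and they split into two finite sets $\cK_n^\pm$ with $\pm\cL\ge-1/n$ on $\cK_n^\pm$. The polynomials
$$M^\pm(z)=\sum_{A\in\cK_n^\pm}z^{3m-1-\ind(\cF_n,A)}+z^{m-1}\sum_{s_j=\pm1}\sP(-\cF,Y_j)$$
satisfy, for every $n$,
\begin{equation}\label{e:main}
M+M^-\succeq P_{m-1},\qquad\quad M+zM^+\succeq P_m .
\end{equation}
\end{enumerate}
\end{thm}

The functions $\cF_n$ drop out of the statement in the following two situations.

\begin{cor}\label{c:explicit}
\begin{enumerate}
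\item[(a)] Suppose that $\cL\neq0$ on $Z$ and that $\cF$ has finitely many critical values (the latter holds if $g$ and $K$ are real analytic). Split $Z$ into pieces $Y_j$ according to the value of $\cF$ and the sign of $\cL$. Then the set of solutions is compact, and \eqref{e:main} holds with $M^\pm=z^{m-1}\sum_{s_j=\pm1}\sP(-\cF,Y_j)$.
\item[(b)] Suppose that $\cF$ is a Morse function and that the set of solutions is compact, for instance finite. Then there is a partition $Z=\cK^-\sqcup\cK^+$, with $\pm\cL\ge0$ on $\cK^\pm$, such that \eqref{e:main} holds with $M^\pm=\sum_{A\in\cK^\pm}z^{3m-1-\ind(\cF,A)}$.
\end{enumerate}
\end{cor}

Under the three assumptions of \cite{AB}, comparing coefficients in the first relation of \eqref{e:main} gives part (a) of \cite[Theorem 1.2]{AB}, and setting $z=-1$ gives part (b). The second relation does not appear there.

Theorem \ref{t:main} also gives existence criteria which need no nondegeneracy. Let $Z^j$ be the set of $A\in Z$ such that $\ind(\cF,A)\le j\le\ind(\cF,A)+\nul(\cF,A)$.

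\begin{cor}\label{c:exist}
Equation $(MF)_{8\pi m}$ has a solution if, for some $j$, one of the following holds:
\begin{enumerate}
\item[(i)] $\widetilde H_{3m-2-j}(B_{m-1}(\Sigma))\ne0$ and $\cL>0$ on $Z^j$;
\item[(ii)] $\widetilde H_{3m-1-j}(B_{m}(\Sigma))\ne0$ and $\cL<0$ on $Z^j$.
\end{enumerate}
\end{cor}

The homological condition always holds for $j=2$ in (i) and for $j=0$ in (ii). When $\cF$ is a Morse function, these two cases are the existence statements of \cite[Theorem 1.1]{AB}.

One would like to do without any condition on $\cL$. On the sphere with $m=1$ the Kazdan--Warner obstruction \cite{KW} prevents this. For $m\ge2$, and in positive genus, the nonexistence results known to us concern singular weights, as in \cite{BM,LW}. Our second theorem shows that smooth positive weights can fail as well, and describes exactly at which parameters.

\begin{thm}\label{t:exc}
Fix $(\Sigma,g)$ and let $E\subset(0,\infty)$. There is a smooth positive $K$ such that
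$$E=\{\varrho>0:\ (MF)_\varrho\text{ has no solution}\}$$
if and only if $E$ is a finite subset of $8\pi\N$. In that case the set of such $K$ has nonempty interior in the $C^3$ topology.
\end{thm}

Thus $M=0$ occurs for every surface and every $m$, so the terms at infinity in \eqref{e:main} can account for all the topology.

\begin{rem}
In case (A) there are infinitely many solutions, and we make no count. In case (B), the proof attaches to each $A\in\cK_n^\pm$ a concentrated approximate solution, and the sign records whether its mass lies above or below $8\pi m$. Where $\cL$ vanishes we do not express this sign through $\cF$ and $\cL$. The next term of the mass expansion can be found in \cite{EF}.
\end{rem}

The two relations \eqref{e:main} are analogues of the two sets of Morse inequalities on a manifold with boundary, a point of view used for the Nirenberg problem by Chang and Liu \cite{ChL}. We change the parameter from $8\pi m$ to $8\pi m\pm1$ across a thin layer near infinity, which turns the critical points at infinity into true critical points.

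Section 2 fixes notation and lists the results we quote. Section 3 describes blowing up solutions, and Section 4 reduces the functional near infinity to finite dimensions. Section 5 computes the contribution of infinity. Section 6 constructs weights with and without solutions. The theorems are proved in Section 7, and three technical lemmas are left to the appendix.

\section{Notation and preliminaries}

The letter $t$ denotes a small positive number, and $c=\ln t$, $T=\ln(1/t)$. We write $P\lesssim Q$ if $|P|\le CT^NQ$ for some constants $C,N$, and $P\asymp Q$ if $C^{-1}Q\le P\le CQ$.

For a measure $\nu$ let $G\nu=\int G(\cdot,x)\,d\nu(x)$. If $\nu$ has density $O(1/t)$ and total variation at most $\delta$, where $\delta\ge t$, then splitting the integral at distance $t$ gives
\begin{equation}\label{e:Gnu}
\|G\nu\|_\infty\le CT\delta,\qquad \|G\nu\|^2=\int G\nu\,d\nu\le CT\delta^2 .
\end{equation}

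Fix a metric of constant curvature conformal to $g$. Let $y_a$ be the conformal chart centered at $a$ in which this metric is radial, scaled so that $g=e^\phi|dy|^2$ with $\phi(0)=0$. It is unique up to rotation, and locally it can be chosen smooth in $a$. In this chart $G=-\frac1{2\pi}\ln|y-y'|+\gamma(y,y')$, where $\gamma$ is smooth and symmetric, $\Delta_y\gamma=e^\phi$, and $R(y)=\gamma(y,y)+\phi(y)/4\pi$. Hence, for $A\in\mathcal C_m$ and $y=y_{a_i}$, the formula
$$Ke^{8\pi\sum_jG(a_j,\cdot)}dV_g=|y|^{-4}k_i(y)\,dy$$
defines a smooth positive function $k_i$ near $0$, and
\begin{equation}\label{e:k}
k_i(0)=\omega_i,\qquad \nabla\ln k_i(0)=\nabla_{a_i}\cF,\qquad \Delta\ln k_i(0)=\ell(a_i).
\end{equation}

If exactly $k\ge2$ points of $A$ tend to a point $a$, then the sum of $y_a(a_i)\cdot\nabla_{a_i}\cF$ over these points tends to $-2k(k-1)$. So $Z$ lies in a compact subset of $\mathcal C_m$ which depends only on a bound for $\nabla\ln K$. Also $Z\ne\emptyset$, since $\cF$ attains its minimum.

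\medskip\noindent{\bf Approximate solutions.}
Let $A$ range over a compact subset of $\mathcal C_m$, and fix $\eta>0$ such that the discs $\{|y_{a_i}|<3\eta\}$ are disjoint. Let $\chi$ be a cut-off function equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,\infty)$. For $\lambda_i\asymp t^{-1/2}$ put
\begin{gather*}
b_\lambda(y)=\frac{8\lambda^2}{(1+\lambda^2|y|^2)^2},\qquad D_i=\{|y_{a_i}|<\eta\},\qquad \sigma_i=b_{\lambda_i}\,dy\ \text{ restricted to }D_i,\\
V=8\pi\sum_iG(a_i,\cdot)-2\sum_i\chi(|y_{a_i}|)\ln\big(1+\lambda_i^{-2}|y_{a_i}|^{-2}\big),\qquad U=V+\kappa\in X .
\end{gather*}
The function $V$ is smooth and the constant $\kappa$ is $O(tT)$. On $D_i$ we have exactly
\begin{equation}\label{e:U}
(8\pi m-\Delta_gU)\,dV_g=\sigma_i,\qquad tKe^V\,dV_g=\tfrac18\,t\lambda_i^2\,k_i\,\sigma_i .
\end{equation}
Outside $\bigcup D_i$ both densities are $O(t)$, together with their derivatives. We also record that
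\begin{equation}\label{e:mom}
\int d\sigma_i=8\pi+O(t),\qquad \int|y|^2d\sigma_i=8\pi\lambda_i^{-2}T+O(t),\qquad \int|y|^qd\sigma_i=O(t^{\min(q/2,1)})
\end{equation}
for $0<q\ne2$. We write $U_{c,A}$ for the function $U$ with the balanced rates $\lambda_i^{-2}=t\,\omega_i(A)/8$.

\medskip\noindent{\bf An extended functional.}
On $X\times\R$ let
$$\cJ_\varrho(u,c)=\tfrac12\|u\|^2-e^c\int_\Sigma Ke^u\,dV_g+\varrho c,\qquad \cJ=\cJ_{8\pi m}.$$
In the variables $u$ and $\tau=c+\ln\int Ke^u$ it equals $J_\varrho(u)+\varrho\tau-e^\tau$. After a further change of variable $\tau\mapsto x\in\R$,
\begin{equation}\label{e:split}
\cJ_\varrho=J_\varrho(u)-x^2+\text{const}.
\end{equation}

\medskip\noindent{\bf Quoted results.}
\begin{enumerate}
\item[(R1)] (\cite{LS}, \cite[Theorem 0.3]{Li}.) Let $-\Delta v_n=h_ne^{v_n}$ on a closed disc $D$ centered at $0$, with $h_n\to h>0$ in $C^1(D)$. Suppose that $v_n$ has bounded oscillation on $\partial D$ and that $h_ne^{v_n}\rightharpoonup\alpha\delta_0$ with $\alpha>0$. Then $\alpha=8\pi$. If $y_n$ is a maximum point of $v_n$, then
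$$v_n(y)=v_n(y_n)-2\ln\big(1+e^{v_n(y_n)}|y-y_n|^2\big)+O(1)\quad\text{on }D.$$
\item[(R2)] (\cite{Ma,KK}.) If $8\pi k<\varrho<8\pi(k+1)$ and $L$ is large, then $\{J_\varrho<-L\}$ has the homology of $B_k(\Sigma)$. Moreover $\widetilde H_{3k-1}(B_k(\Sigma))\neq0$.
\item[(R3)] (\cite{Ch,CG}.) Let $f$ be a smooth function satisfying the Palais--Smale condition on a complete Hilbert--Riemannian manifold $\mathcal X$. Suppose that its critical set is a finite disjoint union of critical pieces $Y$, with Fredholm Hessians. Then for large $L$ the inclusions between the sets $\{f<-L\}$ are homotopy equivalences, and
$$\sum_Y\sP(f,Y)\succeq\sum_q\dim H_q(\mathcal X,\{f<-L\})\,z^q .$$
The polynomial $\sP(f,Y)$ depends only on $f$ near $Y$.
\end{enumerate}
We also use the \emph{shifting rule}, which follows from the Morse lemma with parameters and the Thom isomorphism mod $2$. Suppose that a neighborhood of $Y$ is smoothly fibered, and that on each fiber $f$ has a single critical point, which is nondegenerate of index $k$. Let $f_0$ be the value at that point, viewed as a function on the base, and let $Y_0$ be the projection of $Y$. Then $\sP(f,Y)=z^k\sP(f_0,Y_0)$.

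\section{Blow up and a neighborhood at infinity}

We write a sequence of solutions, with weights $K_n$ and parameters $\varrho_n\to\varrho>0$, as
\begin{equation}\label{e:seq}
u_n=G\mu_n,\qquad \mu_n=t_nK_ne^{u_n}dV_g,\qquad \mu_n(\Sigma)=\varrho_n ,
\end{equation}
and we drop the index from $t_n$. Since $G$ is bounded below, $u_n\ge-C$.

Let $D$ be a disc in a conformal chart, and write $\mu_n=f\,dy$ and $s=\mu_n(D)$. On $D$,
\begin{equation}\label{e:W}
\begin{gathered}
\ln f(y)=W(y)-\frac1{2\pi}\int_D\ln|y-y'|\,f(y')\,dy',\\
W=\ln(tK_n)+\phi+\int_D\gamma(y,\cdot)\,d\mu_n+\int_{\Sigma\setminus D}G(y,\cdot)\,d\mu_n ,
\end{gathered}
\end{equation}
and $\Delta W=e^\phi(\Delta_g\ln K_n+\varrho_n-2K_g)$. Let $\bar y$ be any point and $\mathbf n$ the outer normal. Integrating $\nabla f$ and $(y-\bar y)\cdot\nabla f$ over $D$, and symmetrizing the double integrals, gives the Pohozaev identities
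\begin{gather}
\int_Df\,\nabla W=\int_{\partial D}f\,\mathbf n,\label{e:P0}\\
\frac{s(s-8\pi)}{4\pi}=\int_Df\,(y-\bar y)\cdot\nabla W-\int_{\partial D}f\,(y-\bar y)\cdot\mathbf n .\label{e:P1}
\end{gather}

For a fixed weight, the next lemma is contained in the sharp estimates of Chen and Lin \cite{CL1}. We give a proof because our weights converge only in a weak norm, or only on a part of $\Sigma$.

\begin{lem}\label{l:blow}
Let $\Sigma'$ be $\Sigma$ or $\Sigma$ minus a point. Suppose that $K_n\to K>0$ in $C^1_{loc}(\Sigma')$ and that $t\to0$. Along a subsequence there is a finite set $A\subset\Sigma'$ with the following properties.
\begin{enumerate}
\item[(a)] $\mu_n\le Ct\,dV_g$ on each compact subset of $\Sigma'\setminus A$.
\item[(b)] For $a\in A$ there are $a_n\to a$ and $\lambda\asymp t^{-1/2}$ such that, with $y=y_{a_n}$,
$$\mu_n=\big(1+O(|y|+t^{1/3})\big)\,b_\lambda(y)\,dy\qquad\text{on }D_a=\{|y|<\eta\}.$$
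\item[(c)] If $K_n\to K$ in $C^3$ near $a$, then
$$\mu_n(D_a)=8\pi+2\pi\big(\Delta_g\ln K(a)+\varrho-2K_g(a)+o(1)\big)\lambda^{-2}T.$$
\item[(d)] Let $\Sigma'=\Sigma$ and $m=\#A$. Then $\varrho=8\pi m$ and $A\in Z_m(K)$. The configurations $A_n$ formed by the points $a_n$ satisfy $\|u_n-U_{c,A_n}\|\lesssim t^{1/3}$, where $U_{c,A_n}$ is built with the weight $K_n$. If $K_n\to K$ in $C^3$ near $A$, then
\begin{equation}\label{e:CL}
\varrho_n-8\pi m=\tfrac\pi4\big(\cL(A)+o(1)\big)\,tT .
\end{equation}
\end{enumerate}
If instead $\Sigma'=\Sigma$ and $t$ stays away from $0$, a subsequence of $u_n$ converges in $C^1$ to a solution of $(MF)_\varrho$.
\end{lem}

\begin{proof}
Let $A$ be the set of points of $\Sigma'$ at which a weak limit of $\mu_n$ has an atom of mass at least $4\pi$. Near any other point of $\Sigma'$, the Brezis--Merle inequality \cite{BrM} bounds $e^{u_n}$ in some $L^q$ with $q>1$. So $u_n$ is bounded in $C^{1,1/2}_{loc}(\Sigma'\setminus A)$, which gives (a). If $A\neq\emptyset$, then $t\to0$ by Fatou's lemma, because $e^{4\pi G(a,\cdot)}$ is not integrable. As $t$ is bounded above, this also proves the last assertion.

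(b) In the chart $y_a$, apply (R1) to $v_n=u_n+\ln t-\varrho_n\gamma(\cdot,0)$. Since $v_n=\ln t+O(1)$ on the boundary, we get $f\asymp t(t+|y-y_n|^2)^{-2}$. On $D=\{|y-y_n|<2\eta\}$ the gradient of $W$ is bounded, so \eqref{e:P1} gives $s=8\pi+O(t^{1/2})$.

Put $\zeta=t^{-1/2}(y-y_n)$, and view the $\zeta$-plane as the round sphere $S$ with area form $b_1(\zeta)\,d\zeta$. The density $F$ of $\mu_n|_D$ on $S$ satisfies $F\asymp1$ on $D$, and it vanishes on the remaining cap, whose area is $O(t)$. Up to a constant, the Green's function of $S$ is
$$G_S=-\tfrac1{2\pi}\ln|\zeta-\zeta'|+\tfrac1{4\pi}\ln(1+|\zeta|^2)+\tfrac1{4\pi}\ln(1+|\zeta'|^2).$$
Hence \eqref{e:W} reads $\ln F=\psi+O(|y-y_n|+t^{1/2}T)$ on $D$, where $\psi=G_SF+\text{const}$ is bounded in $C^1(S)$. Since $-\Delta_S\psi=F-s/8\pi$, it follows that
$$\mathcal N(\psi):=-\Delta_S\psi+1-e^\psi=O(t^{1/2}T)\quad\text{in }L^{3/2}(S).$$
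Along a subsequence, $\psi$ therefore converges in $W^{2,3/2}$ to a zero of $\mathcal N$. The zeros of $\mathcal N$ are the logarithms of the Jacobians of M\"obius maps. They form a three dimensional manifold whose tangent spaces are the kernels of the Fredholm operators $\mathcal N'$. Write $\psi=\psi_0+\psi_1$, where $\mathcal N(\psi_0)=0$ and $\psi_1\to0$ lies in a fixed complement of the kernel at the limit. Then
$$\|\psi_1\|_\infty\le C\|\psi_1\|_{W^{2,3/2}}\le C\|\mathcal N(\psi)\|_{L^{3/2}}.$$
Thus $f=(1+O(|y-y_n|+t^{1/2}T))\,b_\lambda(y-y_n')$, with $\lambda\asymp t^{-1/2}$ and $y_n'-y_n=O(t^{1/2})$. Let $a_n$ be the point with coordinate $y_n'$. The chart $y_{a_n}$ is a constant multiple of $(y-y_n')(1+O(|y-y'_n|))$, so (b) follows after rescaling $\lambda$.

(c) Use \eqref{e:P1} on $D_a$, with $\bar y=O(t^{1/2})$ the barycenter of $f$. In the expansion $\nabla W=\nabla W(0)+D^2W(0)y+O(|y|^2)$, the first term contributes nothing. By (b) and \eqref{e:mom}, the right side of \eqref{e:P1} is $4\pi\Delta W(0)\lambda^{-2}T+O(t)$. The left side is $(2+o(1))(s-8\pi)$.

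(d) By (a) and (b), $\varrho=8\pi m$. Near $a_i$ we have $W-\ln t\to\ln k_i$ in $C^1$, so \eqref{e:P0} and \eqref{e:k} give $A\in Z$. Let $U$ be built from the points and rates in (b). By \eqref{e:U}, $u_n-U=G\nu$, where $\nu$ has total variation $O(t^{1/3})$. So $\|u_n-U\|_\infty\le Ct^{1/3}T$ by \eqref{e:Gnu}. Comparing (b) with the second formula of \eqref{e:U} at $y=0$, we find
$$t\lambda_i^2\,\omega_i(A_n)/8=1+O(t^{1/3}T).$$
Hence (b) also holds for the balanced rates, with $t^{1/3}T$ in place of $t^{1/3}$. Now \eqref{e:Gnu} gives the bound for $\|u_n-U_{c,A_n}\|$, and \eqref{e:CL} follows from (a) and (c).
\end{proof}

From here to the end of Section 5 we fix $K$, $m$ and a relatively compact open neighborhood $\Omega$ of $Z$, and we use the balanced rates. Fix a radial, nonincreasing function $\theta\in C_c^\infty(\R^2)$, $\theta\not\equiv0$, and let
$$X_{c,A}=\Big\{w\in X:\ \int_{\R^2}w\big(y_{a_i}^{-1}(\zeta/\lambda_i)\big)\nabla\theta(\zeta)\,d\zeta=0\ \text{ for all }i\Big\}.$$
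These $2m$ functionals are uniformly bounded on $X$, by the Poincar\'e inequality and conformal invariance. They are uniformly independent, as one sees by testing them on $(\partial_j\theta)(\lambda_iy_{a_i})$.

\begin{lem}\label{l:tube}
If $-c_0$ is large, the map $(c,A,w)\mapsto(U_{c,A}+w,c)$, defined for
$$c<c_0,\qquad A\in\Omega,\qquad w\in X_{c,A},\qquad \|w\|<t^{1/8},$$
is a diffeomorphism onto an open set $\cV\subset X\times\R$. This set contains every $(u,c)$ with $c<c_0$, $\partial_u\cJ(u,c)=0$ and $|\partial_c\cJ(u,c)|\le1$.
\end{lem}

\begin{proof}
Let $\|u-U_{c,A}\|\le t^{1/8}$. Consider configurations $A'$ with $y_{a_i}(a_i')=x_i/\lambda_i$, where $x=(x_i)$ lies in a fixed ball. The condition $u-U_{c,A'}\in X_{c,A'}$ is a system $\Lambda(x)=0$ of $2m$ equations. In the variable $\zeta=\lambda_iy_{a_i}$, and modulo constants, $U_{c,A}$ tends to $v_0=-2\ln(1+|\zeta|^2)$ in $C^\infty_{loc}$, and $u-U_{c,A}$ tends to $0$ in $L^2_{loc}$. Derivatives in $x$ can be put on the test function. Hence, as $t\to0$,
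$$\Lambda_i(x)\to-\nabla(v_0*\theta)(x_i)\quad\text{in }C^1,$$
uniformly in $u$ and $A$. The function $v_0*\theta$ is radial with negative Laplacian, so $0$ is its only critical point and is nondegenerate. Thus $\Lambda$ has exactly one zero in the ball. This zero is nondegenerate and satisfies $|x|\le C|\Lambda(0)|\le C\|u-U_{c,A}\|$. Moreover $\|U_{c,A'}-U_{c,A}\|\lesssim|x|$ by \eqref{e:U} and \eqref{e:Gnu}. By the implicit function theorem, our map is a local diffeomorphism.

Suppose that $U_{c,A}+w=U_{c,A'}+w'$. The scalar product of $U_{c,A}-U_{c,A'}$ with $\theta(\lambda_iy_{a_i})$ is then $O(t^{1/8})$. By \eqref{e:U}, some point of $A'$ lies within $O(1/\lambda_i)$ of $a_i$, for each $i$. The uniqueness above gives $A'=A$.

A point $(u,c)$ as in the last assertion satisfies \eqref{e:seq} with $t=e^c$ and mass $8\pi m-\partial_c\cJ$. Along any sequence of such points with $c\to-\infty$, Lemma \ref{l:blow}(d) and the first paragraph give, for a subsequence, a representation with $A\in\Omega$ and $\|w\|\lesssim t^{1/3}$.
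\end{proof}

\section{Expansion of the functional in the neighborhood at infinity}

Expansions of the following kind appear in \cite{AB,EF}. We need control of all derivatives in $A$, and the index in the remaining directions.

\begin{pro}\label{p:red}
Let $-c_0$ be large, $c<c_0$ and $A\in\Omega$. On the ball $\{w\in X_{c,A}:\|w\|<t^{1/8}\}$, the function $w\mapsto\cJ(U_{c,A}+w,c)$ has exactly one critical point $\bar w$. This point is nondegenerate of index $m$, depends smoothly on $(c,A)$, and satisfies $\|\bar w\|\lesssim t^{1/2}$. The gradient at $w$ has norm at least $\|w-\bar w\|/(CT)$. The critical value is
$$\Phi(c,A)=C_m-8\pi\cF(A)+\Theta(c,A),\qquad C_m=8\pi m(\ln8-2),$$
where $\partial_c\Theta\lesssim t$ and $\partial_A^\alpha\Theta\lesssim t$ for every multi-index $\alpha$. If $|\nabla\cF(A)|\le t^{1/4}$, then
\begin{equation}\label{e:Theta}
\Theta=-\tfrac\pi4\cL(A)\,tT+O(t),\qquad \partial_c\Theta=-\tfrac\pi4\cL(A)\,tT+O(t).
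\end{equation}
\end{pro}

\begin{proof}
{\it Step 1: the critical point.} Let $U=U_{c,A}$ and $\cR=(tKe^U+\Delta_gU-8\pi m)\,dV_g$. By \eqref{e:U},
\begin{equation}\label{e:R}
\cR=(e^\kappa k_i/\omega_i-1)\,\sigma_i\ \text{ on }D_i,\qquad \cR=O(t)\,dV_g\ \text{ elsewhere}.
\end{equation}
For $w\in X$,
\begin{equation}\label{e:exp}
\cJ(U+w,c)-\cJ(U,c)=-\int w\,d\cR+\tfrac12\|w\|^2-\int(e^w-1-w)\,tKe^U\,dV_g .
\end{equation}
On $D_i$ we have $|\cR|\le C(|\nabla\cF||y|+|y|^2+tT)\sigma_i$. H\"older's inequality with exponents $4/3$ and $4$, together with \eqref{e:mom} and Lemma \ref{l:MT}, gives
\begin{equation}\label{e:res}
\|\cR\|_{X^*}\lesssim t^{1/2}|\nabla\cF|+t^{3/4}.
\end{equation}
By Lemma \ref{l:MT} and the Moser--Trudinger inequality on $\Sigma$, all $w$-derivatives of the last term of \eqref{e:exp} are $\lesssim1$ on the ball. So the Hessian there differs by $\lesssim t^{1/8}$ from the form $Q$ of Lemma \ref{l:spec}. That form has index $m$ and an inverse of norm $O(T)$. The contraction principle yields all the assertions about $\bar w$ and the gradient, with $\|\bar w\|\lesssim\|\cR\|_{X^*}$.

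\smallskip
{\it Step 2: the term $\Theta_1=\Phi-\cJ(U,c)$.} Near a given configuration $A^0$, choose diffeomorphisms $F_A$ of $\Sigma$, smooth in $A$, such that $F_{A^0}=\mathrm{id}$ and $y_{a_i}\circ F_A=y_{a_i^0}$ on $\{|y_{a_i^0}|\le2\eta\}$. Identify $X$ with $H^1(\Sigma)/\R$ and pull \eqref{e:exp} back by $F_A$. The discs no longer move. The parameters $(c,A)$ now enter through $t$, $\ln\lambda_i$, $\kappa$, and data which are smooth in $A$ and independent of $t$, such as $F_A^*g$ and $k_i$.

We have $(\lambda\partial_\lambda)^jb_\lambda=O(b_\lambda)$, and all derivatives of $\kappa$ are $O(tT)$. The functionals defining $X_{c,A}$ have bounded derivatives in $\ln\lambda_i$. So orthogonal projection identifies the pulled back spaces with a fixed one, by maps with bounded derivatives.

On this fixed space, \eqref{e:exp} is the sum of a linear form and a function vanishing to second order at $0$. All parameter derivatives of the linear form are $\lesssim t^{1/2}$, and its $c$-derivative obeys the bound \eqref{e:res}. All mixed derivatives of the second function are $\lesssim1$. Differentiating the equation for $\bar w$, we find inductively that all its parameter derivatives, in this identification, are $\lesssim t^{1/2}$. Every term in a derivative of $\Theta_1$ contains at least two of these small factors. Hence
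$$\partial^\alpha_A\Theta_1\lesssim t,\qquad |\Theta_1|+|\partial_c\Theta_1|\lesssim t|\nabla\cF|^2+t^{3/2}.$$

{\it Step 3: the term $\cJ(U,c)$.} Since $\partial_cU\in X$,
$$\frac d{dc}\cJ(U,c)=-\int(1+\partial_cU)\,d\cR .$$
The factor $1+\partial_cU$ is bounded, and on $D_i$ it equals $\xi_i+\partial_c\kappa$, where
\begin{equation}\label{e:xi}
\xi_i=\frac{\lambda_i^2|y|^2-1}{\lambda_i^2|y|^2+1},\qquad\int\xi_i\,d\sigma_i=O(t).
\end{equation}
Insert the Taylor expansion of $k_i$ in \eqref{e:R}. The linear term integrates to zero, and \eqref{e:mom} gives
\begin{equation}\label{e:dc}
\frac d{dc}\cJ(U,c)=-\frac\pi4\,tT\sum_i\Delta k_i(0)+O(t).
\end{equation}
By \eqref{e:k}, $\sum_i\Delta k_i(0)=\cL+O(|\nabla\cF|^2)$. The same computation, differentiated in the charts $y_{a_i}$, shows that every $A$-derivative of the left side of \eqref{e:dc} is $O(tT)$.

Finally, on $D_i$ we have $U=-2\ln(\lambda_i^{-2}+|y|^2)+\ln(\omega_i/K(a_i))+O(|y|+tT)$. By \eqref{e:U},
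$$\|U\|^2=\sum_i\Big(32\pi\ln\lambda_i-16\pi+8\pi\ln\frac{\omega_i}{K(a_i)}\Big)+o(1).$$
Since $t\int Ke^U\to8\pi m$ and $\sum_i\ln(\omega_iK(a_i))=2\cF$, we get $\cJ(U,c)\to C_m-8\pi\cF(A)$ as $c\to-\infty$. Integrating \eqref{e:dc} and its $A$-derivatives from $-\infty$, and adding Step 2, completes the proof.
\end{proof}

\section{Critical points at infinity and their contribution}

In this section the set of solutions of $(MF)_{8\pi m}$ is assumed compact, and $Y_j,s_j$ are as in Theorem \ref{t:main}. We decrease $c_0$ so that all critical points of $\cJ$ have $c>c_0$. Then $\Phi$ has no critical point.

The set $Y_0=Z\setminus\bigcup_{j\ge1}Y_j$ is compact. Choose $\chi_0,\dots,\chi_r\in C_c^\infty(\Omega)$ with disjoint supports, such that $\chi_j=1$ on an open neighborhood $N_j$ of $Y_j$, and $\inf_{N_j}s_j\cL>0$ for $j\ge1$. Let $c_1$ be very negative. Let $\beta$ be a translate of a fixed cut-off function, supported in $(c_1-3,c_1+2)$, equal to $1$ on $[c_1-2,c_1+1]$, and nonincreasing for $c\ge c_1$. For $f_0\in C_c^\infty(N_0)$ put
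$$\Pi(c,A)=\beta(c)\Big(f_0(A)-\sum_{j\ge1}\chi_j(A)\big(\Theta(c,A)+s_je^c\big)\Big),\qquad \widetilde\Phi=\Phi+\Pi .$$

\begin{lem}\label{l:prep}
If $-c_1$ is large, there are arbitrarily $C^\infty$-small functions $f_0$ such that $\widetilde\Phi$ has no critical point with $c\ge c_1-2$, and the critical points of $\widetilde\Phi(c_1,\cdot)$ in $N_0$ are nondegenerate and finite in number.
\end{lem}

\begin{proof}
First let $f_0=0$. At a point where $\nabla_A\widetilde\Phi=0$ we have $|\nabla\cF|\lesssim t$. So $A$ is close to $Z$, it lies in some $N_j$, and \eqref{e:Theta} applies. On $N_0$ we have $\widetilde\Phi=\Phi$, which has no critical point. On $N_j$ with $j\ge1$,
\begin{gather}
\widetilde\Phi=C_m-8\pi\cF+(1-\beta)\Theta-\beta s_je^c,\label{e:Nj}\\
-s_j\partial_c\widetilde\Phi=(1-\beta)(-s_j\partial_c\Theta)+\beta e^c+\beta'\,(s_j\Theta+e^c).\notag
\end{gather}
By \eqref{e:Theta}, $-s_j\partial_c\Theta>0$ and $s_j\Theta+e^c<0$. For $c\ge c_1-2$ we have $\beta'\le0$, so $-s_j\partial_c\widetilde\Phi>0$.

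The absence of critical points persists for small $f_0$ supported in a fixed compact neighborhood of $Y_0$ in $N_0$. The rest follows from the density of Morse functions.
\end{proof}

Take $\|f_0\|_{C^k}\le e^{c_1}$ for all $k\le|c_1|$, and define
\begin{equation}\label{e:Ft}
\widetilde\cF=\cF-\frac1{8\pi}\big(\chi_0\,\Theta(c_1,\cdot)+f_0\big).
\end{equation}
Its critical points outside $\bigcup_{j\ge1}Y_j$ lie in $N_0$, where $\widetilde\Phi(c_1,\cdot)=C_m-8\pi\widetilde\cF$. At each of them $\partial_c\widetilde\Phi(c_1,A)=\partial_c\Theta(c_1,A)$ is nonzero. Let $\cK^\pm$ be the set of those with $\pm\partial_c\Theta(c_1,A)<0$. By \eqref{e:Theta},
\begin{equation}\label{e:sign}
\pm\cL\ge-C/|c_1|\quad\text{on }\cK^\pm .
\end{equation}
Define $M^\pm$ as in Theorem \ref{t:main}, using $\widetilde\cF$ and $\cK^\pm$.

We now lift $\widetilde\Phi$ to $X\times\R$. Let $\vartheta$ be a cut-off function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put
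$$\widetilde\cJ=\cJ+\Pi(c,A)\,\vartheta\big(t^{-1/2}\|w-\bar w\|^2\big)\ \text{ on }\cV,\qquad\widetilde\cJ=\cJ\ \text{ elsewhere}.$$
The added term is supported in a closed bounded subset of $X\times\R$ contained in $\cV$, so $\widetilde\cJ$ is smooth. The $w$-gradient of that term is $\lesssim t^{1/2}\|w-\bar w\|$. By Proposition \ref{p:red},
\begin{equation}\label{e:fib}
\|\nabla_w\widetilde\cJ\|\ge\|w-\bar w\|/(CT)\quad\text{on }\cV .
\end{equation}
Thus $\bar w$ is still the only critical point on each fiber. Its index is $m$ and its value is $\widetilde\Phi$.

Next we change the parameter. Let $\alpha$ be smooth, with $\alpha=0$ on $(-\infty,0]$, $\alpha=1$ on $[1,\infty)$, and $\alpha'>0$ on $(0,1)$. Fix $c_2>c_0$ with $e^{c_2}\min K>8\pi m+1$. For small $\e>0$ define
$$\cH^\pm=\widetilde\cJ+h(c),\qquad h'(c)=\pm\Big(\alpha\big(\tfrac{c_1-c}\e\big)+\alpha(c-c_2)\Big),\qquad h(c_1)=0 .$$

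\begin{pro}\label{p:count}
For small $\e$, the critical set of $\cH^\pm$ is a finite disjoint union of critical pieces with Fredholm Hessians. Their polynomials add up to $z(M+M^-)$ for $\cH^-$, and to $z(M+zM^+)$ for $\cH^+$.
\end{pro}

\begin{proof}
For $c\ge c_2$, Jensen's inequality gives $\partial_c\cH^\pm<0$ and $\partial_c\cJ<0$. For $c_1\le c\le c_2$ we have $h=0$, and by Lemma \ref{l:prep} there is no critical point in $\cV$. So the critical points with $c\ge c_1$ are exactly those of $\cJ$. By \eqref{e:split} they contribute $zM$.

Since $|h'|\le1$, Lemma \ref{l:tube} shows that the critical points with $c<c_1$ lie in $\cV$. They correspond to the critical points of $\widetilde\Phi+h$, and the shifting rule gives a factor $z^m$. As $|\partial_c\widetilde\Phi|<1$, they satisfy $c_1-\e<c<c_1$.

In this layer, and over $N_j$ with $j\ge1$, formula \eqref{e:Nj} gives $\widetilde\Phi=C_m-8\pi\cF(A)+\Gamma(c)$ with $\Gamma(c)=-s_je^c$. Over $N_0$, the equation $\nabla_A\widetilde\Phi=0$ defines one smooth curve $A(c)$ through each $A\in\cK^-\cup\cK^+$, and it has no other solutions. The point $A(c)$ is a nondegenerate critical point of $\widetilde\Phi(c,\cdot)$ of index $2m-\ind(\widetilde\cF,A)$. Here we put $\Gamma(c)=\widetilde\Phi(c,A(c))$.

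In both cases it remains to study the function $\Gamma+h$ of one variable, where $\Gamma$ does not depend on $\e$ and $0<|\Gamma'(c_1)|<1$. For small $\e$ it has a critical point in the layer if and only if $\pm\Gamma'(c_1)<0$. This means $s_j=\pm1$ in the first case and $A\in\cK^\pm$ in the second. At such a critical point the value of $\alpha$ lies in a fixed compact subset of $(0,1)$, so $\mp h''\ge1/(C\e)$. The critical point is therefore unique. It is a nondegenerate minimum for $\cH^-$ and a nondegenerate maximum for $\cH^+$. By the shifting rule, the layer contributes $zM^-$ for $\cH^-$ and $z^2M^+$ for $\cH^+$.
\end{proof}

The first part of the next proof is a variant of Lucia's deformation argument \cite{Lu}.

\begin{pro}\label{p:global}
The functional $\cH^\pm$ satisfies the Palais--Smale condition for some complete Riemannian metric on $X\times\R$. For large $L$, the Poincar\'e polynomial of the pair $(X\times\R,\{\cH^\pm<-L\})$ is $zP_{m-1}$ for $\cH^-$ and $zP_m$ for $\cH^+$.
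\end{pro}

\begin{proof}
Write $\cH=\cH^\pm$. Split $\nabla_u\cH$ into a radial component $\partial_\rho\cH$, where $\rho=\|u\|$, and a part $\nabla^\top\cH$ tangent to the sphere. Let $\mathcal B$ be the set where $|\partial_c\cH|\le\frac12$ and $|\partial_\rho\cH|\le\frac12$.

We claim that $\nabla^\top\cH\ne0$ on $\mathcal B\cap\{\rho\ge\rho_0\}$ if $\rho_0$ is large. Otherwise there are points $(u_n,c_n)\in\mathcal B$ with $\|u_n\|\to\infty$ and
$$(1+o(1))\,u_n=G(e^{c_n}Ke^{u_n}dV_g),\qquad e^{c_n}\int Ke^{u_n}=8\pi m+h'(c_n)-\partial_c\cH ,$$
where $o(1)$ is a scalar. The last quantity is within $3/2$ of $8\pi m$. By Lemma \ref{l:blow} it tends to $8\pi m$, and $c_n\to-\infty$. Then $|\partial_c\cH|\to1$, a contradiction.

We may assume that $\rho_0\ge1$ and that $\widetilde\cJ=\cJ$ for $\rho\ge\rho_0$. The map $u\mapsto G(Ke^udV_g)$ is compact, and $c$ is bounded on $\mathcal B$ when $\rho$ is bounded. Hence $\|\nabla^\top\cH\|$ has a positive lower bound on each set $\mathcal B\cap\{\rho_0\le\rho\le\rho_1\}$. Multiply the lengths of vectors tangent to the spheres by a smooth factor $a(\rho)\in(0,1]$, equal to $1$ for $\rho\le\rho_0$. Choose it so small that $|d\cH|\ge\frac12$ in the new metric wherever $\rho\ge\rho_0+1$. This metric is complete, since lengths in the directions of $\rho$ and $c$ are unchanged.

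A Palais--Smale sequence for this metric is bounded. Outside the support of $\widetilde\cJ-\cJ$ it subconverges by the compactness just used. Inside that support it subconverges by \eqref{e:fib}. This proves the first assertion.

The same argument applies to $\cJ_\varrho$ with $\varrho=8\pi m\pm1$. The difference $\cH-\cJ_\varrho$ is bounded, because $h'=\pm1$ outside a compact interval. So the sublevels of the two functionals interlace, and by (R3) their low sublevels have the same homology.

By \eqref{e:split}, a low sublevel of $\cJ_\varrho$ has the form $\{J_\varrho-x^2<-L\}$. It is covered by its two open subsets on which, respectively, $x>0$ or $J_\varrho<-L$, and $x<0$ or $J_\varrho<-L$. Each of them projects onto $X$ with intervals as fibers, so it is contractible. Their intersection is $\{J_\varrho<-L\}\times\R$. By the Mayer--Vietoris sequence and (R2),
$$H_q(X\times\R,\{\cH<-L\})\cong\widetilde H_{q-2}(B_k(\Sigma)),$$
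where $k=m-1$ for $\cH^-$ and $k=m$ for $\cH^+$.
\end{proof}

\section{Weights with and without solutions}

Let $\cE(K)$ be the set of $m\in\N$ for which $(MF)_{8\pi m}$ has no solution. We first show that one sharp peak in the weight rules out all solutions. Degenerating weights and Pohozaev identities were combined for a similar purpose by Malchiodi and Mayer \cite{MM}, for the scalar curvature problem.

Fix $p\in\Sigma$ and $N\ge\max(1,\max K_g)$. Define a smooth positive function $K_\e$ by
$$\ln K_\e=N\Big(4\pi G(p,\cdot)-\chi(|y_p|)\ln\big(1+\e^2|y_p|^{-2}\big)\Big).$$
Near $p$, it is the product of $(\e^2+|y_p|^2)^{-N}$ and a fixed smooth positive function.

\begin{pro}\label{p:non}
For every $m\ge1$ there is $\e_m>0$ such that $m\in\cE(K_\e e^\psi)$ whenever $\e<\e_m$ and $\|\psi\|_{C^4}\le1$.
\end{pro}

\begin{proof}
Suppose that \eqref{e:seq} holds with $\varrho_n=8\pi m$, $K_n=K_\e e^{\psi_n}$ and $\e=\e_n\to0$. Since $u_n\ge-C$ and $\int K_n\to\infty$, we have $t\to0$. Along a subsequence, $K_n\to K$ in $C^3_{loc}(\Sigma\setminus\{p\})$, and
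$$\Delta_g\ln K+8\pi m-2K_g\ge4\pi N-2+8\pi m-2N>0 .$$
Apply Lemma \ref{l:blow} with $\Sigma'=\Sigma\setminus\{p\}$. By (c), $8\pi<\mu_n(D_a)\le8\pi+CtT$ for each $a\in A$. The total mass is $8\pi m$, so $\#A\le m-1$. Hence the mass $s$ of a small fixed disc $D=\{|y|<\delta\}$, $y=y_p$, satisfies
\begin{equation}\label{e:s}
s\ge8\pi-CtT .
\end{equation}

On $D$ we have $W=\ln t-N\ln(\e^2+|y|^2)+W_1$. By \eqref{e:W} and Lemma \ref{l:blow}(a), $D^2W_1$ is bounded near $0$, and $\limsup_n\sup_D|\nabla W_1|\le C_1$ with $C_1$ independent of the small number $\delta$. We fix $\delta$ with $C_1\delta\le1/4$.

For large $n$ we have $D^2W\le-1/(2\e^2)$ on $\{|y|\le\e/2\}$, and $W$ has a maximum point $\bar y=O(\e^2)$ there. On the rest of $D$,
$$(y-\bar y)\cdot\nabla W\le-2N\,\frac{|y|^2-\bar y\cdot y}{\e^2+|y|^2}+\frac14+o(1)\le-\frac25+\frac14+o(1)\le-\frac18 .$$
So $(y-\bar y)\cdot\nabla W\le-\frac1{16}|y-\bar y|^2/(\e^2+|y|^2)$ on all of $D$. Since $(y-\bar y)\cdot\mathbf n>0$ on $\partial D$, identity \eqref{e:P1} gives
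$$\frac{s(8\pi-s)}{4\pi}\ge\frac I{16},\qquad I:=\int_D\frac{|y-\bar y|^2}{\e^2+|y|^2}\,f\,dy .$$
Together with \eqref{e:s}, this yields
\begin{equation}\label{e:I}
s=8\pi+O(tT),\qquad I\le CtT,\qquad\int_D|y-\bar y|^2f\,dy\le CtT .
\end{equation}

We now bound $f$ from below. We have $W\ge\ln t-C$ on $D$. By \eqref{e:W}, Jensen's inequality and \eqref{e:I},
$$\ln f(y)\ge\ln t-C-\frac s{4\pi}\ln\Big(\frac1s\int_D|y-y'|^2f(y')\,dy'\Big)\ge\ln t-C-2\ln\big(|y-\bar y|^2+tT\big).$$
For any fixed $\delta'<\delta/2$ and large $n$, it follows that
$$I\ge\frac t{C\delta'^2}\int_{|y-\bar y|<\delta'}\frac{|y-\bar y|^2\,dy}{(|y-\bar y|^2+tT)^2}=\frac{(\pi+o(1))\,tT}{C\delta'^2},$$
where $C$ does not depend on $\delta'$. For small $\delta'$ this contradicts \eqref{e:I}.
\end{proof}

In the other direction, a solution can be created by a change of $K$ which is concentrated near one critical configuration.

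\begin{pro}\label{p:create}
Let $A\in Z_m(K)$. There are smooth positive functions $K_n$ with $m\notin\cE(K_n)$ such that $K_n\to K$ in $C^1(\Sigma)$ and in $C^\infty_{loc}(\Sigma\setminus A)$, and $\Delta_g\ln K_n$ is uniformly bounded.
\end{pro}

\begin{proof}
Fix $\tau_0$ with $4\tau_0\sum\omega_i>|\cL(A)|$. For $0<\delta<1$ and $|\tau|\le\tau_0$ let
$$K^{\delta,\tau}=K\exp\Big(\tau\sum_i\chi(|y_{a_i}|/\delta)\,|y_{a_i}|^2\Big).$$
These functions are bounded in $C^2$, and they tend to $K$ in $C^1$ as $\delta\to0$. For each of them $A$ is a critical configuration with the same $\omega_i$. So $V$ and $U=U_{c,A}$ do not depend on $\delta$ or $\tau$. By \eqref{e:k}, \eqref{e:U} and \eqref{e:mom}, the measure $\mu=tK^{\delta,\tau}e^VdV_g$ has mass
$$8\pi m+\frac\pi4\Big(\cL(A)+4\tau\sum_i\omega_i\Big)tT+O_\delta(t).$$
For fixed $\delta$ and small $t$ we can therefore choose $\tau$ so that the mass is exactly $8\pi m$. Put $\psi=U-G\mu$ and $K'=K^{\delta,\tau}e^\psi$. Then $\mu=te^{-\kappa}K'e^{G\mu}dV_g$, so $G\mu$ solves $(MF)_{8\pi m}$ for the weight $K'$.

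On $D_i$ we have $\Delta_g\psi\,dV_g=(k_i/\omega_i-1)\sigma_i$, where $k_i$ is formed with $K^{\delta,\tau}$. Since $\nabla k_i(0)=0$,
$$|\Delta_g\psi|\le C|y|^2b_{\lambda_i}(y)\le \frac{C}{1+\lambda_i^2|y|^2},$$
with $C$ independent of $\delta$. Away from $A$, the function $\Delta_g\psi$ is $O(t)$ with all its derivatives. So $\Delta_g\psi$ is bounded, and $\psi\to0$ in $C^1(\Sigma)$ and in $C^\infty_{loc}(\Sigma\setminus A)$ as $t\to0$. A diagonal sequence with $\delta\to0$ gives the result.
\end{proof}

\section{Proof of the main results}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
If the set of solutions is not compact, then Lemma \ref{l:blow} and \eqref{e:CL} give (A). If it is compact, apply (R3) to $\cH^\pm$. Propositions \ref{p:count} and \ref{p:global} give
$$z(M+M^-)\succeq zP_{m-1},\qquad z(M+zM^+)\succeq zP_m,$$
and we may divide by $z$. For $\cF_n$ we take the function \eqref{e:Ft}, with $c_1=c_1(n)\to-\infty$ fast enough. It has the required properties by Proposition \ref{p:red}, Lemma \ref{l:prep} and \eqref{e:sign}.
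\end{proof}

\begin{proof}[\bf Proof of Corollaries \ref{c:explicit} and \ref{c:exist}]
Every limit point of the sets $\cK_n^\pm$ lies in $Z\setminus\bigcup_{j\ge1} Y_j$ and satisfies $\pm\cL\ge0$. In Corollary \ref{c:explicit}(a), case (A) is excluded and these sets are eventually empty. In Corollary \ref{c:explicit}(b), take $r=0$. For large $n$ the critical points of $\cF_n$ and of $\cF$ correspond one to one, with the same indices, and we transfer the partition to $Z$.

For Corollary \ref{c:exist}, suppose that there is no solution. Then (B) holds with $r=0$ and $M=0$. In case (i), $P_{m-1}$ contains the power $z^{3m-1-j}$, so $\cK_n^-$ contains a point of index $j$. A limit of such points lies in $Z^j$ and has $\cL\le0$, a contradiction. Case (ii) follows in the same way from the second relation.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:exc}]
For $\varrho\notin8\pi\N$ there is a solution, by minimization if $\varrho<8\pi$ and by \cite{Dj} otherwise. By Corollary \ref{c:exist}(i) with $j=2$,
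\begin{equation}\label{e:large}
m\notin\cE(K)\qquad\text{if }\ 8\pi m>\max_\Sigma\,(2K_g-\Delta_g\ln K).
\end{equation}
So the condition on $E$ is necessary.

Conversely, let $E=8\pi\mathcal M$ with $\mathcal M\subset\N$ finite. Let $\mathcal G$ be the dense set of weights given by Lemma \ref{l:gen}.

\smallskip
{\bf Claim.} {\it Let $K\in\mathcal G$, and let $K_n\to K$ in $C^1$ with $\Delta_g\ln K_n$ bounded. Then $\cE(K_n)\subset\cE(K)$ for large $n$. If $m\in\cE(K)$ and $K_n\to K$ in $C^3$ near each $A\in Z_m(K)$, then $m\in\cE(K_n)$ for large $n$.}
\smallskip

By \eqref{e:large}, all the sets $\cE(K_n)$ lie in one finite set. For each $m\notin\cE(K)$ there is a nondegenerate solution, and it persists for $K_n$ by the implicit function theorem. This proves the first part. For the second, suppose that $(MF)_{8\pi m}$ has a solution for infinitely many $K_n$. Since $m\in\cE(K)$, Lemma \ref{l:blow} shows that a subsequence of these solutions blows up at some $A\in Z_m(K)$. Then $\cL(A)=0$ by \eqref{e:CL}, which is impossible for $K\in\mathcal G$. The claim is proved.

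By Proposition \ref{p:non}, some $K\in\mathcal G$ satisfies $\cE(K)\supset\mathcal M$. Choose such a $K$ with $\#\cE(K)$ minimal. Suppose that there is $m'\in\cE(K)\setminus\mathcal M$. Take $B\in Z_{m'}(K)$, and let $K_n$ be the weights that Proposition \ref{p:create} provides for $B$. By Lemma \ref{l:gen}, after changing $\ln K_n$ by at most $1/n$ in $C^3$, we may assume that $K_n\in\mathcal G$ and still $m'\notin\cE(K_n)$.

For $m\in\mathcal M$, every $A\in Z_m(K)$ is disjoint from $B$, so $K_n\to K$ in $C^3$ near $A$. The claim gives
$$\mathcal M\subset\cE(K_n)\subset\cE(K)\setminus\{m'\}$$
for large $n$, which contradicts minimality. Hence $\cE(K)=\mathcal M$. The claim also shows that $\cE(K')=\mathcal M$ for all $K'$ close to $K$ in $C^3$.
\end{proof}

\section{Appendix}

For a function $w$, we denote by $w_i$ its mean value with respect to $\sigma_i$.

\begin{lem}\label{l:MT}
For $w\in X$ and $1\le q<\infty$,
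$$|w_i|\le CT^{1/2}\|w\|,\qquad\int e^{|w-w_i|}d\sigma_i\le Ce^{C\|w\|^2},\qquad\|w\|_{L^q(\sigma_i)}\le C_qT^{1/2}\|w\| .$$
\end{lem}

\begin{proof}
The first bound follows from $\int w\,d\sigma_i=\langle w,G\sigma_i\rangle$ and \eqref{e:Gnu}. Extend $w|_{D_i}$ to the plane by reflection in $\partial D_i$, which doubles its Dirichlet integral. The metric $b_{\lambda_i}|dy|^2$ is that of the round sphere of area $8\pi$, and $D_i$ covers more than half of this sphere. The Poincar\'e and Moser--Trudinger inequalities there give the second bound. The third follows by homogeneity.
\end{proof}

A logarithmic bound for the inverse of the linearized operator is familiar from \cite{dKM,EGP}. The proof below also gives the index.

\begin{lem}\label{l:spec}
For small $t$, the form $Q(w)=\|w\|^2-\sum_i\int w^2d\sigma_i$ on $X_{c,A}$ has index $m$, and the associated operator has an inverse of norm at most $CT$.
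\end{lem}

\begin{proof}
By the min-max principle, it suffices to find a subspace of dimension $m$ on which $Q\le-\|\cdot\|^2$, and a subspace of codimension at most $m$ on which $Q\ge\|\cdot\|^2/(CT)$.

Let $\psi_i$ equal $1$ for $|y_{a_i}|\le t^{1/4}$, vanish outside $\{|y_{a_i}|\le t^{1/8}\}$, and be harmonic in between. Then $\|\psi_i\|^2=O(1/T)$. For $x\in\R^m$, the function $w=\sum x_i(\psi_i-\int\psi_i\,dV_g)$ lies in $X_{c,A}$, and $Q(w)=-(8\pi+o(1))|x|^2\le-\|w\|^2$. This is the first subspace.

For the second, let $w\in X_{c,A}$ satisfy $w_i=0$ for all $i$. Then $Q(w)=Q_0(w)$, where
$$Q_0(\varphi)=\|\varphi\|^2-\sum_i\int(\varphi-\varphi_i)^2d\sigma_i .$$
Extend the function $\xi_i$ of \eqref{e:xi} from $D_i$ to $\Sigma$ by its boundary value $1+O(t)$. Since $-\Delta\xi_i=b_{\lambda_i}\xi_i$ on $D_i$, the bilinear form of $Q_0$ satisfies
\begin{equation}\label{e:ker}
Q_0(\xi_i,\varphi)=\int_{\partial D_i}\partial_{\mathbf n}\xi_i\,(\varphi-\varphi_i)=O(tT^{1/2})\|\varphi\|\qquad\text{for }\varphi\in H^1(\Sigma).
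\end{equation}
Write $w=\sum x_i\xi_i+v$, where $v$ is orthogonal to all $\xi_i$ for the Dirichlet product. Then $v$ satisfies the $2m$ integral conditions in the definition of $X_{c,A}$. We claim that, for some constant $\delta>0$,
\begin{equation}\label{e:gap}
\int(v-v_i)^2d\sigma_i\le(1-\delta)\int_{D_i}|\nabla v|^2 .
\end{equation}
If not, normalize the Dirichlet integral to $1$, reflect $v-v_i$ as in Lemma \ref{l:MT}, and rescale by $\lambda_i$. A weak limit on the sphere of area $8\pi$ has mean zero, Dirichlet integral at most $1$, and $L^2$ norm at least $1$. The first eigenvalue of this sphere is $1$, so the limit is a nonzero linear combination of
$$\frac{|\zeta|^2-1}{|\zeta|^2+1},\qquad\frac{\zeta_1}{1+|\zeta|^2},\qquad\frac{\zeta_2}{1+|\zeta|^2}.$$
Orthogonality to $\xi_i$ removes the first function, and the integral conditions remove the other two. This proves \eqref{e:gap}, and so $Q_0(v)\ge\delta\|v\|^2$.

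The functional $\varphi\mapsto\varphi_i-\int\varphi\,dV_g$ vanishes on $w$. It equals $-1+o(1)$ on $\xi_i$ and $o(1)$ on $\xi_j$ for $j\ne i$, and it is $O(T^{1/2}\|v\|)$ on $v$. Hence $|x|\le CT^{1/2}\|v\|$ and $\|w\|^2\le CT\|v\|^2$. With \eqref{e:ker} we conclude that $Q(w)\ge\frac\delta2\|v\|^2\ge\|w\|^2/(CT)$.
\end{proof}

\begin{lem}\label{l:gen}
Give the space of smooth positive functions the $C^\infty$ topology. The set $\mathcal O_m$ of weights for which $(MF)_{8\pi m}$ has a nondegenerate solution is open, and its closure contains every $K$ with $m\notin\cE(K)$. Moreover, the weights with the following properties for all $m$ form a dense set $\mathcal G$:
\begin{enumerate}
\item[(i)] $K\in\mathcal O_m$ if $m\notin\cE(K)$;
\item[(ii)] $\cL\ne0$ on $Z_m(K)$;
\item[(iii)] $A\cap B=\emptyset$ whenever $A\in Z_m(K)$, $B\in Z_{m'}(K)$ and $m'\ne m$.
\end{enumerate}
\end{lem}

\begin{proof}
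The set $\mathcal O_m$ is open by the implicit function theorem. Let $\mu$ be any smooth positive measure of mass $\varrho=8\pi m$. Then $G\mu$ is a solution for every weight proportional to $e^{-G\mu}\,d\mu/dV_g$, and all solutions arise in this way. The Hessian at this solution is
$$\|\varphi\|^2-\int(\varphi-\bar\varphi)^2d\mu,\qquad\bar\varphi=\frac1\varrho\int\varphi\,d\mu .$$
Let $\varphi\neq0$ lie in its kernel. The function $(\varphi-\bar\varphi)^2$ vanishes somewhere, so it is not constant. Hence there is a smooth signed measure $\nu$ of mass zero with $\int(\varphi-\bar\varphi)^2d\nu\ne0$. Along $\mu+\tau\nu$, the derivative of the Hessian is then a nonzero form on the kernel, so the nullity drops for small $\tau\ne0$. After finitely many such steps the solution is nondegenerate. This proves the statement about the closure. It also shows that, for a given $m$, property (i) holds on the open dense complement of $\partial\mathcal O_m$.

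For given $m$ and $m'$, properties (ii) and (iii) are open, by the uniform compactness of $Z$ noted in Section 2. By Baire's theorem it remains to show that they are dense. Let $\mathcal W$ be a finite dimensional space of smooth functions which realizes arbitrary $2$-jets at any $m+m'$ distinct points. For example, embed $\Sigma$ in a Euclidean space and take the polynomials of a large degree. We show that $Ke^\psi$ satisfies (ii) and (iii) for almost every $\psi\in\mathcal W$.

The pairs $(\psi,A)$ with $A\in Z_m(Ke^\psi)$ form an affine bundle over $\mathcal C_m$, whose total space has dimension $\dim\mathcal W$. On each fiber, $\cL(A)$ is a nonzero analytic function of $\psi$. So its zero set has measure zero in the total space, and it projects to a null set in $\mathcal W$. This gives (ii).

For (iii), let $\mathcal S$ be the manifold of pairs $(A,B)\in\mathcal C_m\times\mathcal C_{m'}$ with exactly $k\ge1$ common points. Impose on $\psi$ the critical point equations of $A$ at the points of $A$, and those of $B$ at the points of $B\setminus A$. This again defines an affine bundle over $\mathcal S$ of total dimension $\dim\mathcal W$. The equation of $B$ at a common point $x$ then becomes
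$$\nabla_x\Big(\sum_{a\in A\setminus B}G(a,x)-\sum_{b\in B\setminus A}G(b,x)\Big)=0,$$
which does not involve $\psi$. The function in parentheses has Laplacian $m-m'\ne0$, so its critical set lies locally on a curve. By Fubini's theorem, the equation holds only on a null subset of $\mathcal S$. The part of the bundle over this subset projects to a null set in $\mathcal W$.
\end{proof}

\end{document}
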